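# Finite-time blow-up without condensation for the Boltzmann–Nordheim equation in a slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkeryd and Nouri proved that the bosonic Boltzmann–Nordheim equation in a periodic slab, with planar velocities and a bounded cut-off kernel, has a unique strong solution that is either global or explodes in $L^\infty$. We prove that explosion occurs for every kernel in their class. It occurs in arbitrarily short time, from data arbitrarily close to equilibrium in $L^1\cap L^r$, $r<2$. The spatial density blows up like $(T_\infty-t)^{-1}$, but the solution converges strongly in $L^1$, so no condensate forms.

## 1. Introduction

For $x\in\mathbb T=\mathbb R/\mathbb Z$ and $v\in\mathbb R^2$, consider
$$\partial_tf+v_1\partial_xf=Q(f)=\int_{\mathbb R^2\times S^1}B\,\big[f'f'_*(1+f)(1+f_*)-ff_*(1+f')(1+f'_*)\big]\,dv_*\,d\omega. \tag{1}$$
Here $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. The kernel $B=B(|v-v_*|,\theta)$ is measurable, with $\theta\in[0,\pi]$ the angle between $\omega$ and $v-v_*$. We make the assumptions of [1]: for some positive $B_0,\gamma,\gamma',c_B$,
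$$\begin{gathered}0\le B\le B_0,\qquad \int B\,d\theta\ge c_B\ \text{ if }|v-v_*|\ge\gamma,\\ B=0\ \text{ if }\ |v-v_*|<\gamma,\ \text{ or }\ |\cos\theta|<\gamma',\ \text{ or }\ 1-|\cos\theta|<\gamma'.\end{gathered}\tag{2}$$

**Theorem A** (Arkeryd–Nouri [1, Theorem 1.1 and Lemma 3.3]). *Let $f_0\in L^\infty$ satisfy $(1+|v|^2)f_0\in L^1$, $\int\sup_xf_0\,dv<\infty$ and $\inf_xf_0>0$ for a.e. $v$. Then (1) has a unique strong solution on an interval $[0,T_\infty)$, and it conserves mass, momentum and energy. Both $f$ and $\int f\,dv$ are bounded on compact subintervals. If $T_\infty<\infty$, then $\|f(t)\|_\infty\to\infty$ as $t\to T_\infty$.*

Theorem A does not decide whether $T_\infty$ can be finite. The authors also remark that a finite $T_\infty$ may not correspond to condensation.

**Previous results.**

- The same dichotomy was obtained for three-dimensional velocities in [2], and for the homogeneous equation in [4].
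- Global solutions are known for the anyon equations that approximate (1) [3]. For three-dimensional bosons they are known for small homogeneous data [5], and near equilibrium or vacuum [6].
- Blow-up and condensation have been proved for homogeneous isotropic bosons in three dimensions, by Escobedo–Velázquez [7] and Lu [8]. The most recent extensions are [9, 10]. These proofs use collisions at vanishing energy, which (2) removes. When such collisions are weak enough, there is no finite-time condensation in that setting [11].
- For the classical cut-off Boltzmann equation with very hard potentials, density blow-up with bounded $f$ was recently derived from Euler implosions [12].

To my knowledge, blow-up for bosons was not known with planar velocities, with a kernel satisfying (2), or through concentration in space.

**Theorem 1.** *Let $B$ be any kernel satisfying (2). Let $\bar f\in C^3(\mathbb T\times\mathbb R^2)$ be positive and invariant under $(x,v_1,v_2)\mapsto(-x,-v_1,v_2)$. Assume that its derivatives of order $0$ to $3$ are $O(e^{-\alpha|v|^2})$ for some $\alpha>0$. Let $1\le r<2$ and $\varepsilon>0$, and let $p\ge50$ be an even integer with $r(p+8)<2p+7$.*

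*There is a bounded, compactly supported $u\ge0$ with*
$$\|(1+|v|^2)u\|_{L^1}+\|u\|_{L^r}<\varepsilon$$
*such that the solution of Theorem A with $f_0=\bar f+u$ has $T_\infty<\varepsilon$. Moreover:*

1. *As $t\uparrow T_\infty$,*
$$\Big\|\int f(t,\cdot,v)\,dv\Big\|_{L^\infty(\mathbb T)}\asymp(T_\infty-t)^{-1},\qquad \|f(t)\|_{L^\infty}\asymp(T_\infty-t)^{-p-8}.$$
2. *As $t\uparrow T_\infty$, $f(t)$ converges strongly in $L^1((1+|v|^2)\,dx\,dv)$.*

Thus the explosion alternative in Theorem A cannot be removed for any admissible kernel, and explosion does not imply condensation. One may take $\bar f$ to be a bounded Bose–Einstein equilibrium at rest, or to have arbitrarily small mass and energy. The perturbation $u$ is discontinuous and large in $L^\infty$. We make no claim about smooth or homogeneous data.

**The mechanism.** The singularity is carried by thin pulses $g_i$ near $x=v_1=0$, located at finitely many values of $v_2$. A bounded stream of fast particles, the *bath*, crosses the pulses and stimulates transfers between them. Approximately,
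$$(\partial_t+v_1\partial_x)g_i=g_i\sum_jK_{ij}(t)\int g_j\,dv,$$
where the antisymmetric matrix $K(t)$ can be programmed through the initial datum.

In step $n$, the centre of an old pulse is absorbed by pulse $n-3$ and fed by the narrower pulse $n-1$. At first the two effects are balanced at $x=0$, which carves out a much thinner Gaussian. Absorption is then switched off, and the Gaussian grows until it is $\lambda$ times denser than pulse $n-1$. The next step is therefore $\lambda$ times faster.

The idea of a configuration that reproduces itself at a finer scale is borrowed from Tao [13]. The physical ingredients are the familiar effects of induced scattering and gain narrowing.

## 2. Collision geometry

From now on $v=(w,y)$. As in Carleman's representation, write
$$v'=v+a\omega,\qquad v'_*=v+h\omega^\perp,\qquad v_*=v+a\omega+h\omega^\perp .$$
Together with $v$, these are the vertices of a rectangle. The substitution $(\omega,a,h)\mapsto(\omega^\perp,h,-a)$ exchanges $v'$ and $v'_*$. Averaging $B$ over its four iterates gives
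$$Q(f)=S+\nu f,\qquad S=\int f'f'_*(1+f_*)\,d\Omega,\qquad \nu=\int\big[f'f'_*-f_*(1+f'+f'_*)\big]d\Omega, \tag{3}$$
where $d\Omega=\tilde B(a,h)\,da\,dh\,d\omega$. The function $\tilde B\ge 0$ is bounded, symmetric and even in each variable. For some $c_0\in(0,1)$, it vanishes unless $|a|,|h|\ge c_0$ and $c_0\le|a/h|\le1/c_0$.

Call a velocity *slow* if $|w|\le c_0/3$, and *fast* otherwise.

**Lemma 2.**

(a) *A rectangle with $\tilde B\neq0$ has at most two slow vertices.*

(b) *If $\hat v$ is one of $v',v'_*,v_*$, then $\int|F(\hat v)|\,d\Omega\le C\|F\|_{L^1(\mathbb R^2)}$.*

(c) *If $\hat w,\check w$ are the first components of two of these three vertices, then $\int|F(\hat w)F(\check w)|\,d\Omega\le C\|F\|^2_{L^1(\mathbb R)}$.*

*Proof.* (a) Three slow vertices would give $|a\omega_1|,|h\omega_2|\le2c_0/3$, hence $|\omega|^2\le8/9$.

(b) This is immediate for $v_*$. For $v'$, use $\int\tilde B\,dh\le C|a|$ and polar coordinates. The case of $v'_*$ is symmetric.

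(c) Put $\omega=(\cos\varphi,\sin\varphi)$, $\alpha_1=a\cos\varphi$ and $\alpha_2=-h\sin\varphi$. The three first components are $w+\alpha_1$, $w+\alpha_2$ and $w+\alpha_1+\alpha_2$. In each quadrant,
$$da\,dh\,d\varphi=d\alpha_1\,d\alpha_2\,\big|d\log|\tan\varphi|\big|.$$
For fixed $\alpha_1,\alpha_2$, the cut-off confines $\log|\tan\varphi|$ to an interval of length $2\log(1/c_0)$. ∎

The measure $dv\,d\Omega$ is invariant under the symmetries of the rectangle, and every monomial of $Q$ has at least two factors. Hence (b) gives
$$\|Q(f)-Q(\tilde f)\|_{L^1}\le C\|f-\tilde f\|_{L^1}\quad\text{on bounded subsets of }L^\infty\cap L^\infty_xL^1_v. \tag{4}$$

Set $J=15p$, an even number. Let $\mathcal R\subset(0,\infty)$ be the set of Lebesgue points of the map $d\mapsto\tilde B(d,\cdot)\in L^1(\mathbb R)$. It has full measure.

**Lemma 3.** *There are levels $y_1,\dots,y_J\ge100/c_0^2$, any two differing by a factor at least $100/c_0^2$, such that:*

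- *$d_{ij}=|y_i-y_j|\in\mathcal R$ for $i\ne j$;*
- *$\tilde B(d_{ij},\cdot)\ne0$ in $L^1$ whenever $i-j$ is odd.*

*Proof.* Let $D=\{d\in\mathcal R:\tilde B(d,\cdot)\ne0\}$. By (2), the integral of $\tilde B$ over a large centred disc of radius $R$ is at least a constant times $R^2$. Hence $|D\cap[0,R]|\ge cR$ for large $R$.

Choose rapidly increasing $u_1<\dots<u_L$ with differences in $\mathcal R$, where $L>2J/c$. For large $R$,
$$\int_0^R\sum_i\mathbf 1_D(y-u_i)\,dy\ge JR.$$
So the set where the sum is at least $J/2$ has infinite measure. Therefore some $J/2$ of the sets $D+u_i$ have an intersection of infinite measure.

Use those $u_i$ as the even-indexed levels. Choose the odd-indexed levels successively in the intersection, rapidly increasing, and with all differences in $\mathcal R$. ∎

Define
$$L_{ij}(\beta)=\frac4{d_{ij}}\int\tilde B(d_{ij},h)\beta(h)\,dh,\qquad L_{ii}=0,\qquad c_{ij}=L_{ij}(1).$$
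Then $c_{ij}>0$ when $i-j$ is odd. If $y_i<y_j$, the function $\tilde B(d_{ij},\cdot)$ is supported in $c_0y_j/2\le|h|\le y_j/c_0$. These sets are disjoint for different $j$. So there are even, nonnegative $\psi_l\in C_c^\infty(\{|h|>1\})$ with
$$L_{ij}(\psi_l)=c_{ij}\mathbf 1_{l=j}\qquad\text{whenever }y_i<y_j. \tag{5}$$
Put $\psi=\sum_l\psi_l$, so that $L_{ij}(\psi)=c_{ij}$. All level indices are extended $J$-periodically.

## 3. Scales, pulses and baths

We first choose $\lambda$ large, and then an integer $n_0$ large. The following conventions apply throughout.

- Constants $C,c$ may depend on $B,\bar f,p$ and fixed cut-off functions.
- Constants $C_\lambda$ may also depend on $\lambda$.
- $o(1)$ tends to zero as $n_0\to\infty$ with $\lambda$ fixed.

All of these are uniform in $n\ge n_0$, and in the number of steps and the controls introduced below.

Set $M=e^{-\alpha|v|^2}$ and
$$\Lambda=\lambda^{3p},\qquad\sigma=\lambda^{-4p},\qquad H=\lambda^{2p+5},$$
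$$\tau_n=\lambda^{-n},\quad\delta_n=\tau_n^p,\quad\eta_n=\tau_n^{p-1},\quad\zeta_n=\tau_n^8,\quad A_n=\frac{\sigma}{\delta_n\zeta_n}.$$
We shift time so that blow-up occurs at $t=0$. Let $t_n=-\tau_n$. The initial time is $t_{n_0}$. *Step $n$* is the interval $I_n=[t_n,t_{n+1}]$, on which we write $s=t/\tau_n$.

### Lines and derivatives

We use the coordinates $(X,w,y)$, where $X=x-tw$, and call such a triple a *line*. Points of $\mathbb T$ are represented in $[-\frac12,\frac12)$. In these coordinates (1) reads $\partial_tf=S+\nu f$.

The derivatives $\partial_X,\partial_w,\partial_y$ are the translation and Galilean fields $\partial_x$, $\partial_{v_1}+t\partial_x$, $\partial_{v_2}$. They act on the integrands in (3) by the Leibniz rule and never fall on $\tilde B$.

Define the pointwise quantities
$$[F]'_n=\sum_{k=1}^3\frac{\delta_n^k}{k!}|\partial_X^kF|+\eta_n|\partial_wF|+\zeta_n|\partial_yF|,\qquad[F]_n=|F|+[F]'_n .$$
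We need two variants:

- $\langle F\rangle_n$ is $[F]_n$ with the three scales $\delta_n,\eta_n,\zeta_n$ divided by $\Lambda$.
- $[F]_{n,m}$ is $[F]_n$ with $\delta_n,\zeta_n$ replaced by $\min(\delta_n,\tau_m)$ and $\min(\zeta_n,\zeta_m)$. It equals $[F]_n$ if $m\le n$.

All three are submultiplicative and nonincreasing in their indices. Moreover,
$$\begin{gathered}\langle F\rangle_n\le[F]_n\le\Lambda^3\langle F\rangle_n,\qquad[F]'_n\le\lambda^{-8}[F]'_{n-1},\qquad\langle e^F\rangle_n\le e^{F+[F]'_n/\Lambda},\\ [e^F]_n\le Ce^F(1+[F]'_n)^3,\qquad[e^F-1]_n\le e^{[F]_n}-1.\end{gathered}\tag{6}$$

### Pulses

Let
$$z^m=\Big(\frac X{\delta_m},\frac w{\eta_m},\frac{y-y_m}{\zeta_m}\Big),\qquad E_m=\{|z^m|_\infty\le\lambda\},\qquad E_m^*=\{|z^m|_\infty\le2\lambda\}.$$
Note that $E_m^*\subset E_{m-J}$. For $|t|\le\tau_m$, lines in $E_m$ satisfy $|x|\le2\lambda\delta_m$, and lines in $E_m^*$ satisfy $|x|\le4\lambda\delta_m$.

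Fix an even smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\phi(z)=\prod_{i=1}^3\chi(z_i/\lambda)$, and define
$$g_m=\phi(z^m)f,\qquad\ell_m=\log(f/A_m)\ \text{ on }E_m^*,\qquad\rho_m(t,x)=\frac{\tau_m}\sigma\int g_m(t,x,v)\,dv .$$
With the norm
$$\|F\|_{m,n}=A_m^{-1}\iint\sup_X[F]_n\,dz^m_2\,dz^m_3,$$
we have $[\rho_m]_n\le\|g_m\|_{m,n}$.

The *active* indices in step $n$ are $\mathcal A_n=\{n-J+1,\dots,n\}$. There is one for each level.

Fix smooth $\theta_1,\theta_2\ge0$ of integral one, supported in $(-\frac34,-\frac12)$ and $(-\frac12,-\frac14)$ respectively. Set
$$q_s(z)=\int_{-1}^s\theta_1(s')\big((z_1+s'z_2)^2+z_3^2\big)ds',\qquad q=q_0,\qquad\Theta(s)=\int_s^0\theta_2 .$$
The form $q$ is positive definite. Hence $\iint e^{-q(\xi,z_2,z_3)}dz_2\,dz_3=\varrho e^{-\kappa\xi^2}$ for some $\varrho,\kappa>0$.

### Baths

Let $\mathcal K$ be the set of triples $k=(k_1,k_2,k_3)$ of functions of $s$ that are supported in $[-\frac34,-\frac14]$, bounded by $\lambda^{2p+1}$, and $L_\lambda$-Lipschitz. The constant $L_\lambda$ is fixed in Section 4. The set $\mathcal K$ is convex and compact in the uniform norm.

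Fix a mollifier, depending on $\lambda$, such that the mollification $\tilde k$ of every $k\in\mathcal K$ is supported in $[-\frac45,-\frac15]$ and satisfies $|\tilde k-k|\le\lambda^{-4p}$. Fix a smooth $\theta_0\ge0$, equal to $1$ on that interval and supported in $(-\frac78,-\frac18)$.

Fix a smooth even $V$ with $V(z)=z^2$ for $|z|\le2$, with $V\ge4$ elsewhere, and constant for $|z|\ge3$. Put $V_n(y)=\lambda^2V(z_3^n/\lambda)$.

Given a control $k\in\mathcal K$ for step $n$, let $(K_{ij})_{i,j\in\mathcal A_n}$ be the antisymmetric matrix whose only nonzero entries are
$$K_{n,n-1}=-K_{n-1,n}=\lambda\tilde k_1,\qquad K_{n,n-3}=-K_{n-3,n}=-\lambda^3\tilde k_2 .$$
Define
$$\beta_i(s,w,y)=\big(H\theta_0(s)-\mathbf 1_{i=n}\tilde k_3(s)V_n(y)\big)\psi(w)+\sum_{j:\ y_j>y_i,\ i-j\text{ odd}}\frac{K_{ij}(s)}{c_{ij}}\psi_j(w),$$
$$b_n(X,w,y)=\frac1\sigma\sum_{i\in\mathcal A_n}\chi\Big(\frac{y-y_i}{\zeta_{n-J}}\Big)\,\beta_i\Big(-\frac X{w\tau_n},w,y\Big).$$
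Here $-X/w$ is the time at which the line reaches $x=0$. The choice of $H$ makes $\beta_i\ge0$. By (5),
$$L_{ij}\big(\beta_i(s,\cdot,y)-\beta_j(s,\cdot,y')\big)=K_{ij}-c_{ij}\tilde k_3\big(\mathbf 1_{i=n}V_n(y)-\mathbf 1_{j=n}V_n(y')\big). \tag{7}$$

The bath $b_n$ is supported in the set of fast lines
$$U_n=\Big\{w\in\operatorname{supp}\psi,\ \ -X/w\in[-\tfrac78\tau_n,-\tfrac18\tau_n],\ \ \min_i|y-y_i|\le2\zeta_{n-J}\Big\}.$$
These sets are disjoint. Direct differentiation gives
$$[b_m]_{n,m}\le C_\lambda\ \text{ for all }m,\qquad[b_m]_n\le CH/\sigma\ \text{ for }m\le n. \tag{8}$$
The terms of $[b_n]_n$ that contain $\partial_X$ or $\partial_w$ are $o(1)$.

Fix $N\ge n_0$ and controls for the steps $n_0,\dots,N$. Put $b=\sum_{n=n_0}^Nb_n$, and take as initial datum
$$f(t_{n_0})=\bar f(x,v)+b+\sum_{m=n_0-J}^{n_0-1}A_m\phi(z^m/2)e^{-q(z^m)}. \tag{9}$$
Both this datum and the equation are invariant under $(X,w)\mapsto(-X,-w)$. We call functions with this invariance *even*.

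## 4. The induction hypothesis and the feedback law

Define the majorant
$$P_n=100^nM+\sum_{m=n_0-2J}^n100^{\,n-m+1}A_m\mathbf 1_{E_m}.$$
The *label* of a fast line is $m$ if the line lies in $U_m$ with $n_0\le m\le N$, and $0$ otherwise. Choose $C_0$, independent of $\lambda$ and $n_0$, such that $[\bar f]_{n_0-1}\le(C_0-1)M$ at the initial time.

Hypothesis $(\mathrm H_n)$ says that $f(t_n)$ is even and has the following three properties.

**(H1)** On slow lines, $\langle f\rangle_{n-1}\le P_{n-1}$. On fast lines with label $m$, $[f-b]_{n-1,m}\le(C_0-2^{1-n})M$.

**(H2)** For $m=n-j$ with $1\le j\le J$, we have $f>0$, $[\ell_m]_{n-1}\le j\lambda^3$ and $\ell_m\le j$ on $E_m^*$. At $z^m=0$ we have $\ell_m\ge-j\lambda^{5/4}$.

**(H3)** For the same $m$, $\|g_m-A_m\phi(z^m)e^{-q(z^m)}\|_{m,n-1}\le j/\lambda$.

The datum (9) satisfies $(\mathrm H_{n_0})$. Indeed, $[\ell_m+q(z^m)]_{n_0-1}=o(1)$ on $E_m^*$, which gives (H2) and (H3). For (H1), the $m$th Gaussian has $\langle\cdot\rangle_{n_0-1}\le2A_m$ on $E_m$. It is supported in $E_{m-J}$, and outside $E_m$ the bound improves to $Ce^{-c\lambda^2}A_m\le A_{m-J}$.

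Assume $(\mathrm H_n)$. We now define the control that step $n$ requires.

For active $m<n$ and $t\in I_n$, let $\rho_m^0(t,x)$ be defined like $\rho_m$, but from the free transport of $g_m(t_n)$. It is nonnegative and even in $x$. By (H3), $[\rho^0_m]_{n-1}\le C$.

Put $\xi=x/\delta_{n-1}$. Since $|t|/\tau_m\le1/\lambda$, (H3) also gives
$$\rho^0_{n-1}=\varrho e^{-\kappa\xi^2}+O(1/\lambda),\qquad\rho^0_{n-3}=\varrho+O(1/\lambda)\qquad\text{in }C^3(|\xi|\le2\lambda^3). \tag{10}$$
Also $\rho_{n-1}^0=0$ for $|\xi|\ge4\lambda$. Define
$$W(t,x)=\frac{\rho^0_{n-3}(t,x)}{\rho^0_{n-3}(t,0)}-\frac{\rho^0_{n-1}(t,x)}{\rho^0_{n-1}(t,0)},\qquad\mu(t)=\frac2{\delta_n^2\,\partial_x^2W(t,0)} .$$
Then $W=1-e^{-\kappa\xi^2}+O(1/\lambda)$ in the same $C^3$ norm. By construction and evenness, $W=\partial_xW=0$ at $x=0$. It follows that $\mu\asymp\lambda^{2p}$ and
$$W\ge0\ \text{ on }\mathbb T,\qquad\mu W\ge c\min\big((x/\delta_n)^2,\lambda^{2p}\big)\ \text{ for }|x|\le2\lambda^3\delta_{n-1}. \tag{11}$$
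For $|x|\le4\lambda\delta_n$, Taylor's formula gives
$$[\mu W-(x/\delta_n)^2]_n\le C\lambda^{3-p},\qquad[\rho_m^0(t,x)-\rho_m^0(t,0)]_n\le C\lambda^{1-p}. \tag{12}$$

Let $\Sigma=\sum_{j\in\mathcal A_n,\,j<n}c_{nj}\lambda^{j-n}\rho_j$, and define $\Sigma^0$ in the same way from the $\rho^0_j$. Then $\Sigma^0\ge0$ and $\Sigma^0(t,0)\ge c/\lambda$.

Let $G$ be the value of $-\ell_n(t_n)$ at $z^n=0$. We have $\ell_n=\ell_{n-J}-(p+8)J\log\lambda$. So (H2) and (6) give
$$2J\log\lambda\le G\le\lambda^{3/2},\qquad[\ell_n(t_n)+G]_n\le C\lambda^{-4}\ \text{ on }E_n^*. \tag{13}$$

The **feedback law** is, with $t=\tau_ns$,
$$k_1=\frac{\mu\theta_1+G\theta_2}{\rho^0_{n-1}(t,0)},\qquad k_2=\frac{\mu\theta_1}{\rho^0_{n-3}(t,0)},\qquad k_3=\frac{\theta_1}{\Sigma^0(t,0)}. \tag{14}$$
These functions are bounded by $C\lambda^{2p}$. Free transport and (H3) give $\tau_n\delta_n^l|\partial_t\partial_x^l\rho_m^0|\le C_\lambda$ for $l\le2$. So the $k_i$ are Lipschitz in $s$, with a constant that depends on $\lambda$ but not on $n$, $n_0$ or the mollifier. We take this constant as $L_\lambda$. Then (14) belongs to $\mathcal K$.

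The purpose of (14) is the identity
$$\begin{aligned}R_n^0&:=k_1\rho^0_{n-1}-k_2\rho^0_{n-3}-k_3V_n\Sigma^0\\&=-\theta_1\Big(\mu W+V_n\frac{\Sigma^0}{\Sigma^0(t,0)}\Big)+G\theta_2\frac{\rho^0_{n-1}}{\rho^0_{n-1}(t,0)}.\end{aligned}\tag{15}$$

### Solving for the controls

The controls are part of the initial datum, while (14) depends on the solution. We resolve this by a fixed point.

Let $\mathcal X$ be the Banach space of functions of lines that are continuous together with the derivatives occurring in $[\cdot]_0$, with norm $\sup[F]_0/M$. Since $M'M'_*=MM_*$, the operator $Q$ in line coordinates is Lipschitz on bounded subsets of $\mathcal X$, uniformly in $t\in[-1,0]$.

Let $\Pi$ be the radial retraction onto a ball of $\mathcal X$. We take the ball large enough to contain every function satisfying (B1) below, for any $n\le N$ and any controls. Picard iteration, with time integrals taken pointwise, solves
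$$\partial_tf=Q(\Pi f)$$
on $[t_{n_0},0]$ with datum (9). The solution is even and Lipschitz in time with values in $\mathcal X$. It depends continuously on the controls.

Extend (14) to a continuous map $\Phi_n:\mathcal X\to\mathcal K$ of the variable $f(t_n)$ as follows. The quantities $\rho^0_{n-1}(t,0)$, $\rho^0_{n-3}(t,0)$, $\partial_x^2W(t,0)$, $\Sigma^0(t,0)$ and $f(t_n)|_{z^n=0}$ have positive lower bounds under $(\mathrm H_n)$. Replace each by its maximum with that bound. Then project the resulting triple onto $\mathcal K$ in $L^2$. The map is continuous because the $L^2$ and uniform topologies agree on $\mathcal K$.

Schauder's theorem on $\mathcal K^{N-n_0+1}$ now gives controls such that the control of step $n$ equals $\Phi_n(f(t_n))$ for every $n\le N$. We fix these controls. In particular, **(14) holds whenever $(\mathrm H_n)$ does.**

## 5. The induction step

**Proposition 4.** *Let $n_0\le n\le N$ and assume $(\mathrm H_n)$. Then $(\mathrm H_{n+1})$ holds, and the following bounds hold on $I_n$.*

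**(B1)** *On slow lines, $\langle f\rangle_n\le P_n$. On fast lines with label $m$, $[f-b]_{n,m}\le(C_0-2^{-n})M$.*

**(B2)** *For active $m<n$, $[\ell_m]_n\le\lambda^4$ and $\ell_m\le2J$ on $E_m^*$.*

**(B3)** *$[\ell_n+q_s(z^n)+G\Theta(s)]_n\le1/\lambda$ on $E_n^*$.*

*Proof.* By $(\mathrm H_n)$ and (13), these bounds hold at $t_n$ with room to spare. By continuity in $\mathcal X$, it suffices to assume them on an interval $[t_n,t^*]\subset I_n$ and improve them there. On such an interval $\Pi f=f$, so $f$ solves (1).

By (6), for all active $m$,
$$[\ell_m]_n\le\lambda^4\ \text{ on }E^*_m,\qquad[g_m]_n\le C\lambda^{12}A_m,\qquad\|g_m\|_{m,n}\le C\lambda^{14}. \tag{16}$$
By (B3) and (13),
$$\|g_n\|_{n,n}\le\lambda^{-J}\ \text{ for }s\le-\tfrac12,\qquad\|g_n\|_{n,n}\le Ce^{-G\Theta(s)}\ \text{ for }s\ge-\tfrac12. \tag{17}$$
Whenever we split a collision integral into regions, we differentiate the integrand first.

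### Step 1. Future baths are negligible

Call a line *late* if its label exceeds $n$. During $I_n$, late lines satisfy $|x|\ge\tau_{n+1}/8$.

At such a point, a box $E_j$ with $j\le n$ is present only if $2\lambda\delta_j\ge|x|$. In that case $A_j\le C_\lambda\tau_n^{-1-8/p}$. Hence $[f]_n\le\tau_n^{-2}M$ at slow velocities there.

Consider the rectangles for which the largest label among $v',v'_*,v_*$ is $m>n$. We use three facts.

- At the fast vertices among these three, $[f]_{n,m}\le C_\lambda M$, by (B1) and (8).
- For every $F$, $[F]_n\le(\tau_m^{-3}+\zeta_n/\zeta_m)[F]_{n,m}$.
- At fixed $(t,x)$, the velocities belonging to $U_m$ have measure at most $C_\lambda\zeta_m\lambda^{n-m}$, because $t-x/w$ is confined to an interval of length $\tau_m$.

By Lemma 2(b), these rectangles contribute to $[\nu]_n+[S]_n/M$ at most
$$C_\lambda\tau_n^{-4}\big(\tau_m^{-3}+\zeta_n/\zeta_m\big)\zeta_m\lambda^{n-m}\le C_\lambda\tau_n\lambda^{n-m}.$$
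The sum over $m>n$ is $o(1)$. In the estimates below we may therefore assume that none of $v',v'_*,v_*$ is late.

### Step 2. Fast lines

Let $Z=\sum_{m=n_0-2J}^nA_m\mathbf 1_{E_m}$. On lines that are not late, $[f]_n\le C_\lambda100^nM(1+Z)$. The function $Z$ is supported in a bounded set of slow velocities. At fixed $(t,x)$,
$$\int\sup_yZ\,dw\le C_\lambda\sum_{m:\ 2\lambda\delta_m\ge|x|}\tau_m^{-9}\le C_\lambda|x|^{-9/p}. \tag{18}$$
Every monomial of $\nu$ carries a factor $M_*$, and every monomial of $S$ carries $MM_*$. The three parts of Lemma 2 therefore give, for all $v$,
$$[\nu]_n+[S]_n/M\le C_\lambda10^{6n}|x|^{-18/p}. \tag{19}$$

We have $18/p<1/2$. Along any fast line, $\int_{I_n}|x|^{-1/2}dt\le C\tau_n^{1/2}$, even if the line winds around $\mathbb T$. On a fast line with label $m$, we also have $\partial_t(f-b)=S+\nu f$ and $[f]_{n,m}\le C_\lambda M$. So $[f-b]_{n,m}$ increases by at most
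$$C_\lambda10^{6n}\tau_n^{1/2}M\le2^{-n-1}M.$$
This improves (B1) on fast lines.

### Step 3. The rate on slow lines

Let $v$ be slow. Then at most one of $v',v'_*,v_*$ is slow. Since $\int_{\rm slow}[f]_nM^{-1}dv\le C_\lambda/\tau_n$, Lemma 2(b) gives
$$\tau_n[S]_n\le C_\lambda M. \tag{20}$$

Write $f=b+g+f_R$, where $g=\sum_{j\in\mathcal A_n}g_j$. The remainder $f_R$ vanishes on the active boxes $E_j$. So only the first term of $P_n$ and the terms with $m\le n-J$ are needed to bound it. By (B1) and (16),
$$\frac{\tau_n}\sigma\int_{\rm slow}[f_R]_n\,dv\le C\Lambda^3\lambda^{2-J}+o(1),\qquad\frac{\tau_n}\sigma\int[g]_n\,dv\le C\lambda^{14}.$$

Expand $\nu$ accordingly. The following terms contribute at most $C/\Lambda$ to $\tau_n[\nu]_n$.

- Terms with no factor at a slow vertex contribute at most $C_\lambda\tau_n$.
- Terms with $f_R$ at the slow vertex contribute at most $CH\Lambda^3\lambda^{2-J}+o(1)=C\lambda^{7-4p}+o(1)$, by (8).
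- Terms with $g$ at the slow vertex, multiplied by $1$ or by $f_R$, contribute at most $C\sigma\lambda^{14}$.
- The terms $g_*b'$ and $g_*b'_*$ contribute $o(1)$.

To see the last claim, note that $|x|\le C_\lambda\delta_n$ where $g\ne0$, and there $b=b_n$. For fixed $v,v_*$, the point $v'$ moves at constant speed around a circle of diameter at least $c_0$ as $\omega$ turns. It meets the horizontal strips supporting $b_n$ for a set of $\omega$ of measure at most $C_\lambda\zeta_n^{1/2}$.

The remaining terms add up to $2\int g'(b'_*-b_*)\,d\Omega$, which equals
$$\mathcal N(g,b)=4\iint\frac{\tilde B(|v'-v|,h)}{|v'-v|}\,g(v')\big[b(v+he)-b(v'+he)\big]\,dh\,dv'.$$
Here $e$ is a unit normal to $v'-v$. We conclude that
$$\tau_n[\nu-\mathcal N]_n\le C/\Lambda,\qquad\tau_n[\nu]_n\le CH\lambda^{14}\le\Lambda. \tag{21}$$

If $|w|>\tau_n^{p-2}$, the line spends a time at most $C_\lambda\tau_n^2$ in $|x|\le C_\lambda\delta_n$. Along it, $\int|\mathcal N|\,dt=o(1)$.

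Now let $|w|\le\tau_n^{p-2}$. We may take $e=(1,0)+O(\tau_n^{p-2})$, and only $|h|\le C$ matters. Since $\tau_n^{p-2}/\zeta_n=o(1)$, the gain term in $\mathcal N$ vanishes when $y$ is farther than $3\zeta_{n-J}$ from every level. In that case $\mathcal N\le0$.

Suppose instead that $|y-y_i|\le3\zeta_{n-J}$ with $i\in\mathcal A_n$. We claim that, with an error $o(1)$ in $[\cdot]_n$,
$$\tau_n\mathcal N\simeq\frac{\tau_n}\sigma\sum_{j\in\mathcal A_n}\int g_j(t,x,v')\,L_{ij}\Big(\chi\big(\tfrac{y-y_i}{\zeta_{n-J}}\big)\beta_i(s,\cdot,y)-\beta_j(s,\cdot,y')\Big)dv'. \tag{22}$$

The term $j=i$ of $\mathcal N$ vanishes by the cut-off. In the other terms, we replace $b(t,x,v+he)$ by $b(t,0,h,y)$ and $b(t,x,v'+he)$ by $b(t,0,h,y')$. This has a uniform error $o(1)$, and the same is true for $\zeta_n\partial_yb$.

Next we replace $|v'-v|$ by $d_{ij}$. On the support of $g_j$, the map $y'\mapsto|v'-v|$ has derivative $\pm1+o(1)$. Also $\tau_n\int[g_j]_n\,dw'\le C_\lambda/\zeta_n$, by the pointwise bound in (16). The error is therefore at most
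$$o(1)+\frac{C_\lambda}{\zeta_n}\int_{|a-d_{ij}|\le C_\lambda\zeta_n}\|\tilde B(a,\cdot)-\tilde B(d_{ij},\cdot)\|_{L^1}\,da.$$
This is $o(1)$ because $d_{ij}\in\mathcal R$.

Finally, both sides of (22) are bilinear in $(g,b)$ and obey the Leibniz rule. On the right this follows by integrating by parts in $w'$ and $y'$. Terms in which $\partial_X$ or $\partial_w$ falls on $b$ are $o(1)$ on the left and absent on the right. The two replacements apply to all other terms. This proves (22).

Since $g_j,\beta_i\ge0$, replacing $\chi$ by $1$ can only increase the right side of (22). On $E_i^*$ it changes nothing. Now apply (7). Replacing $\tilde k$ by $k$ costs at most $C\lambda^{17-4p}$. The terms containing both $\theta_1$ and $g_n$ are at most $C\lambda^{2p+4-J}$, by (17). We obtain
$$\begin{gathered}{}[\tau_n\nu-R_i]_n\le C/\Lambda\quad\text{on }E_i^*,\\ \tau_n\nu\le R_i+C/\Lambda\quad\text{if }|w|\le\tau_n^{p-2}\text{ and }|y-y_i|\le3\zeta_{n-J},\end{gathered}\tag{23}$$
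where
$$R_n=k_1\rho_{n-1}-k_2\rho_{n-3}-k_3V_n\Sigma,\qquad R_{n-1}=-\frac{\lambda G\theta_2\,\rho_n}{\rho^0_{n-1}(t,0)}\le0,$$
and $R_i=0$ for $i\le n-2$.

On an active box $E_i^*$, (16) gives $[1/f]_n\le C_\lambda/A_n=o(1)$. Together with (20) and (23), this yields
$$[\partial_s\ell_i-R_i]_n\le C/\Lambda\quad\text{on }E_i^*. \tag{24}$$

### Step 4. The old pulses

Write $\Delta F=F(t)-F(t_n)$ along lines. By (24), (6) and (16),
$$[\Delta\ell_m]_n\le C/\Lambda,\qquad\|\Delta g_m\|_{m,n}\le C\lambda^{14}/\Lambda. \tag{25}$$
This holds for active $m\le n-2$. It also holds for $m=n-1$ while $s\le-\frac12$.

For $m=n-1$ and all $s$, (17) and (24) give
$$\Delta\ell_{n-1}\le\frac C\Lambda,\qquad[\Delta\ell_{n-1}]_n\le C\lambda\int G\theta_2e^{-G\Theta}\,ds+\frac C\Lambda\le C\lambda. \tag{26}$$

Most lines of this pulse are affected much less. If $|z_2^{n-1}|\ge\lambda^{-20}$, then $|z_2^n|\ge\lambda^{p-21}$. Such a line crosses the support of $\rho_n$ in an $s$-interval of length at most $8\lambda^{22-p}$. On it,
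$$[\Delta\ell_{n-1}]_n\le CG\lambda^{23-p}+C/\Lambda\le\lambda^{-20}.$$
The other lines occupy an area at most $8\lambda^{-19}$ in $(z_2^{n-1},z_3^{n-1})$. Using (16) on both sets gives
$$\|\Delta g_{n-1}\|_{n-1,n}\le C\lambda^{-6}. \tag{27}$$

Estimates (25) and (26), together with (H2), improve (B2). Also $[\rho_m-\rho_m^0]_n\le\|\Delta g_m\|_{m,n}$. We use (25) on the support of $\theta_1$ and (27) on the support of $\theta_2$. This gives, on all lines,
$$[R_n-R_n^0]_n\le C\lambda^{2p+17}/\Lambda+CG\lambda^{-6}\le C\lambda^{-4}. \tag{28}$$

### Step 5. The new pulse

On $E_n^*$ we have $x/\delta_n=z_1^n+sz_2^n$ and $V_n=(z_3^n)^2$. By (12), (15), (24) and (28),
$$\Big[\partial_s\ell_n+\theta_1\big((z_1^n+sz_2^n)^2+(z_3^n)^2\big)-G\theta_2\Big]_n\le C\lambda^{-4}.$$
Integrating and using (13), we get
$$[\ell_n+q_s(z^n)+G\Theta(s)]_n\le C\lambda^{-4}. \tag{29}$$
This improves (B3). It also gives $\langle f\rangle_n\le2A_n\le P_n/2$ on $E_n$.

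### Step 6. No other slow line is amplified

We claim that
$$\int_{t_n}^t\nu\,dt'\le1\quad\text{on every slow line outside }E_n. \tag{30}$$
By Step 3, and because $R_i\le0$ for $i\ne n$, only the lines with $|w|\le\tau_n^{p-2}$ and $|y-y_n|\le3\zeta_{n-J}$ need attention. On them, $\tau_n\nu\le R_n^0+C\lambda^{-4}$.

In (15), the $\theta_1$ term is nonpositive and acts first. The $\theta_2$ term has integral at most $2G\le2\lambda^{3/2}$. If that integral is at most $\frac12$, then (30) follows.

Otherwise the line meets $|x|\le4\lambda\delta_{n-1}$. It also has $|z_2^n|\le\lambda^{p+3}$, since a faster line would gain at most $CG\lambda^{-2}<\frac12$. So it stays in $|x|\le2\lambda^3\delta_{n-1}$ throughout $I_n$. There are two cases.

- If $\max(|z_1^n|,|z_2^n|)>\lambda$, then (11) gives $\int\theta_1\mu W\,ds\ge c\lambda^2$.
- Otherwise $|z_3^n|>\lambda$. Then $V_n\ge\lambda^2$, and $\Sigma^0\ge\Sigma^0(t,0)/2$ along the line by (12).

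In both cases the earlier loss is at least $c\lambda^2>2G$. This proves (30).

Now use Duhamel's formula
$$f(t)=e^{\int_{t_n}^t\nu}f(t_n)+\int_{t_n}^te^{\int_{t'}^t\nu}S(t')\,dt' .$$
By (6), (21) and (30), the first exponential has $\langle\cdot\rangle_n\le e^2$. The second has $\langle\cdot\rangle_n\le e^{\Lambda+1}$. With (20), on slow lines outside $E_n$,
$$\langle f(t)\rangle_n\le e^2P_{n-1}+C_\lambda M\le P_n/2 .$$
Here we used $P_n\ge100P_{n-1}$ and $P_n\ge100^nM$. This improves (B1) on slow lines and closes the bootstrap.

It remains to check $(\mathrm H_{n+1})$. Property (H1) is (B1) at time $t_{n+1}$. For $m=n$, (H2) and (H3) follow from (29), since $q_s=q$ and $\Theta=0$ at that time. For $m<n$, the index $j$ increases by one. The changes bounded in (25)–(27) are within the resulting allowances $\lambda^3$, $1$, $\lambda^{5/4}$ and $1/\lambda$. ∎

## 6. Proof of Theorem 1

**Passing to infinitely many steps.** For each $N$, Proposition 4 gives a solution $f^N$ of (1) on $[t_{n_0},t_{N+1}]$. On each $I_n$ it is bounded by a multiple of $M$ that does not depend on $N\ge n$.

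It is nonnegative. Indeed, $\nu$ is bounded and $S\ge-C_NM\sup(f^N_-/M)$, so Duhamel's formula and Gronwall's lemma give $f^N_-=0$.

By compactness of $\mathcal K$, the controls of every step converge along a diagonal subsequence. The initial data (9) then converge, boundedly and in $L^1$, to $\bar f+u$. Here $u\ge0$ is bounded, and its velocity support is bounded independently of $n_0$. So $\bar f+u$ satisfies the hypotheses of Theorem A.

By (4), $f^N$ converges in $C([t_{n_0},t_n];L^1)$ for every $n$. The limit $f$ solves (1) on $[t_{n_0},0)$. In line coordinates it is $C^1$ in time with values in $L^1$, so it is a strong solution. By (4) again, it agrees with the solution of Theorem A, after the time shift, as long as both exist.

**Blow-up and its rate.** On $I_n$, (B1) and (8) give
$$f\le C_\lambda\tau_n^{-p-8},\qquad\int f\,dv\le C_\lambda\tau_n^{-1}.$$
By (10) and (25), each $f^N$ has $\rho_{n-3}\ge\varrho/2$ for $t\in I_n$ and $|x|\le\delta_n$. Passing to the limit, for a.e. such $x$,
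$$\int_{|w|\le2\lambda\eta_{n-3},\ |y-y_{n-3}|\le2\lambda\zeta_{n-3}}f(t,x,v)\,dv\ge\frac{\sigma\varrho}{2\tau_{n-3}} .$$
The domain of integration has area $16\lambda^2\tau_{n-3}^{p+7}$. This gives the matching lower bounds for both the density and $\|f\|_\infty$.

Since $\tau_n/\lambda\le|t|\le\tau_n$ on $I_n$, we conclude that $T_\infty=\tau_{n_0}$ and that assertion 1 holds.

**No condensation.** By (18) and (19), on $I_n$,
$$\iint(1+|v|^2)|Q(f^N)|\,dv\,dx\le C_\lambda10^{8n}\int_{\mathbb T}|x|^{-27/p}dx\le C_\lambda10^{8n}.$$
The series $\sum_n10^{8n}\tau_n$ converges. By Fatou's lemma, $f(t)$ in line coordinates is therefore Cauchy in $L^1((1+|v|^2)\,dX\,dv)$ as $t\uparrow0$. Free transport is strongly continuous on this space, so assertion 2 follows.

**Size of the perturbation.** The total bath is bounded by $C_\lambda$ and supported in a set of measure at most $C\tau_{n_0}$. The $r$th power of the $L^r$ norm of each of the $J$ initial pulses is at most
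$$CA_m^r\delta_m\eta_m\zeta_m\le C\tau_m^{2p+7-r(p+8)} .$$
The exponent is positive by the choice of $p$. Hence $\|u\|_{L^r}\to0$ as $n_0\to\infty$. The support of $u$ stays bounded, so $\|(1+|v|^2)u\|_{L^1}\to0$ as well. Finally $T_\infty=\tau_{n_0}\to0$. Taking $n_0$ large completes the proof. ∎
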